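\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\II}{\mathcal I}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\free}{\mathsf{free}}
\newcommand{\wired}{\mathsf{wired}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\keywords{topological data analysis, multiparameter persistence, indecomposable summands, consistency, stability, asymptotic normality}
\subjclass[2020]{60D05; 60F05; 55N31; 16G20}

\begin{document}

\title{On the locality and consistency of the decomposition of random multiparameter persistence modules}
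\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multiparameter persistence module is determined by its indecomposable summands, which take the place of the points of a persistence diagram. These summands admit no tractable classification, and an arbitrarily small perturbation of a module can fuse all of them. We show that for random data they nevertheless behave like local features.

We consider the marked \v Cech and Vietoris--Rips bifiltrations of an independently marked Poisson point process, in every dimension and degree, at all radii, and with both parameters continuous. All but an arbitrarily small proportion of the summands are determined by a bounded piece of the data, and survive every sufficiently small perturbation of the whole sample. It follows that the empirical measure of the summands converges to a deterministic limit, a two-parameter counterpart of the limiting persistence diagram. The limiting frequency of each combinatorial type does not depend on the sampling density. On a fixed finite set of parameters, we also prove that the multiplicities of indecomposables are jointly asymptotically normal, at all radii and for the multicover bifiltration as well.
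\end{abstract}

\maketitle

\section{Introduction}

The statistical use of persistent homology rests on a decomposition theorem. A one-parameter persistence module is a direct sum of intervals, and the persistence diagram lists them. The diagram is a complete invariant and it is stable. For stationary ergodic point processes in growing windows, it converges to a deterministic measure by a theorem of Hiraoka, Shirai and Trinh \cite{HST}.

With two parameters, a module still has a unique decomposition into indecomposables, and this decomposition can now be computed for large data sets \cite{DJK}. In the worst case, however, it behaves very badly. The classification of indecomposables is a wild problem, already for modules that arise in clustering \cite{CZ,BBOS}. Moreover, Bauer and Scoccola \cite{BS} showed that indecomposable modules are dense in the interleaving distance, so that no naive stability theorem can hold; see \cite{Bje} for an algebraic remedy. Whether the modules produced by data are equally ill-behaved has been asked repeatedly \cite{BBOS,BS,AK,Hir}.

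Botnan and Hirsch \cite{BH} began the asymptotic theory of multiparameter persistence with limit theorems for the rank invariant. This invariant is incomplete, and they proposed to develop statistics for the occurrence of indecomposable summands. The closest results since then are bounds. Alonso and Kerber \cite{AK} proved that in degree $0$, asymptotically at least a quarter of the summands are intervals in expectation. Alonso, Kerber and Skraba \cite{AKS} proved that, with high probability, some summand is not an interval. A law of large numbers aimed at the frequency of complicated indecomposables was announced by Hiraoka \cite{Hir}, and a planned manuscript is mentioned in \cite{BH}. We have not seen that work, and we claim no novelty for a law of large numbers on a fixed finite grid. The central limit theorems in \cite{HST,KP,BH,Tada} concern persistent Betti numbers. To our knowledge, with continuous parameters it was not known whether the number of summands per unit volume converges, even in degree $0$.

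We prove that the decomposition has a limit, for the marked \v Cech bifiltration of \cite{BH} and for its Vietoris--Rips analog. The central result is a \emph{locality theorem}: a typical summand comes with a bounded region of space, and it remains a summand however the data are changed outside that region. From this we obtain the \emph{consistency} of every bounded statistic of the summands, the \emph{universality} of the frequencies of their combinatorial types, and the \emph{stability} of most summands under perturbations whose size does not depend on the sample size. We add the \emph{asymptotic normality} of multiplicities on finite parameter sets. None of these results needs a percolation assumption.

The difficulty lies in the continuous parameters. On a fixed grid, the multiplicity of a fixed indecomposable changes by a bounded amount when a simplex is added. The full module lives on a grid that grows with the sample, and a single relation can join arbitrarily many summands. It is also conceivable that a small summand takes its critical values from places that are far apart. We exclude this by playing the two parameters against each other. Each summand that eventually dies has a critical radius and a critical mark that come from the same place. The radius identifies the summand while we move the mark onto a deterministic grid. On such a grid, a comparison of surface and volume shows that few critical values can be influenced from far away.

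We use three known ideas. Multiplicities are expressed through almost split maps \cite{ARS}, as in \cite{ANY}. Increments of ranks are monotone in the point set, as in \cite{HST}. Free and wired boundary conditions are compared by a surface-to-volume count, in the spirit of \cite{BK}.

Section \ref{sec:model} describes the model and Section \ref{sec:res} states the results. Section \ref{sec:conc} discusses what remains open. Section \ref{sec:aux} collects auxiliary results, and Sections \ref{sec:loc}--\ref{sec:clt} contain the proofs of the theorems.

\section{Model}\label{sec:model}

Fix $d\ge1$ and $q\ge0$. Homology has coefficients in $\F=\Z/2$, and $B_R(x)$ denotes a closed ball. A \emph{marked set} is a finite set $Y\subset\R^d$ with marks $m(y)\in(0,1]$. A simplex is a nonempty subset $\sigma\subseteq Y$. Its \emph{mark} is $m(\sigma):=\max_{y\in\sigma}m(y)$. Its \emph{radius} $r(\sigma)$ is either the radius of its smallest enclosing ball (\v Cech) or half of its diameter (Vietoris--Rips). We fix one of the two choices and set
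\[
K_{(r,m)}(Y):=\{\sigma\subseteq Y\colon r(\sigma)\le r,\ m(\sigma)\le m\},\qquad (r,m)\in[0,\infty)\times[0,1].
\]
The object of study is the two-parameter module $H(Y):=H_q(K(Y))$.

Let $\lambda\colon[0,1]^d\to(0,\infty)$ be continuous. For an integer $n\ge1$, let $X_n$ be a Poisson process on $[0,n]^d$ with intensity $\lambda(\cdot/n)$ and independent uniform marks. Any atomless mark distribution reduces to this case by reparametrization.

We call $Y$ \emph{generic} if the following three conditions hold.
\begin{enumerate}
\item The marks are distinct.
\item For each $t>0$, the simplices of radius $t$, if there are any, have a unique minimal element.
\item The weak order of the radii of the simplices is unchanged by all sufficiently small displacements of the points.
\end{enumerate}
Almost surely $X_n$ is generic. The \emph{carrier} of a mark is the point having that mark, and the carrier of a positive radius is the minimal simplex in (2).

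By the Krull--Schmidt theorem, $H(Y)$ is a finite direct sum of indecomposables, which are unique up to isomorphism. We call them its \emph{summands} and count them with multiplicity. The multiplicity of an indecomposable $L$ in a module $N$ is denoted by $\mu_L(N)$.

A radius $t>0$ is \emph{critical} for $L$ if, for some $m$ and all $s$ slightly smaller than $t$, the map $L_{(s,m)}\to L_{(t,m)}$ is not invertible. Critical marks are defined in the same way. Let $r_1<\dots<r_a$ and $m_1<\dots<m_b$ be the critical values of a finitely presented module $L$. Its \emph{shape} is the isomorphism class of its restriction to $\{0,r_1,\dots,r_a\}\times\{0,m_1,\dots,m_b\}$, regarded as a module over $\{0,\dots,a\}\times\{0,\dots,b\}$. The shape and the critical values determine $L$. Hence the set $\II$ of isomorphism classes of finitely presented indecomposables is a countable disjoint union of Borel subsets of Euclidean spaces. The random measure
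\[
\xi_n:=\sum_{L\in\II}\mu_L(H(X_n))\,\delta_L
\]
on $\II$ is a complete invariant of $H(X_n)$. With one parameter, the same definition gives the persistence diagram.

\section{Main results}\label{sec:res}

\subsection{Locality, consistency and stability}

The \emph{root} of a summand $L$ of $H(X)$ is the carrier $x$ of its smallest critical mark. We call $L$ \emph{$R$-local} if $\mu_L(H(Y))=\mu_L(H(X))$ for every generic marked set $Y$ that agrees with $X$ in $B_R(x)$.

\begin{theorem}[Locality of summands]\label{thm:loc}
It holds that
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\frac1{n^d}\,\E\big[\#\{\text{summands of $H(X_n)$ that are not $R$-local}\}\big]=0.
\]
\end{theorem}

For $a>0$, let $L^{(a)}$ be obtained from $L$ by multiplying all critical radii by $a^{-1/d}$.

\begin{theorem}[Consistency of the decomposition]\label{thm:lln}
There is a finite measure $\nu$ on $\II$, not depending on $\lambda$, such that for every bounded measurable $f\colon\II\to\R$,
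\[
\frac1{n^d}\int f\,\mathrm d\xi_n\longrightarrow\int_{[0,1]^d}\lambda(u)\int_\II f\big(L^{(\lambda(u))}\big)\,\nu(\mathrm dL)\,\mathrm du\qquad\text{in }L^1.
\]
\end{theorem}

The function $f$ need not be continuous or compactly supported. Thus the theorem covers the total number of summands and the number of intervals, which was studied experimentally in \cite{AK}.

Call a module \emph{mortal} if it vanishes at all sufficiently large radii. Call a shape \emph{realizable} if it is the shape of a mortal summand of $H(Y)$ for some generic $Y$. In the \v Cech case, realizable shapes exist for every $q\le d-1$, as the vertices of an almost regular $(q+1)$-simplex show.

\begin{corollary}[Universality of shapes]\label{cor:univ}
Assume that a realizable shape exists, and let $\mathcal A$ be any set of shapes. Then the proportion of summands of $H(X_n)$ with shape in $\mathcal A$ converges in probability to a constant that does not depend on $\lambda$. The constant is positive if and only if $\mathcal A$ contains a realizable shape.
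\end{corollary}

This is a multiparameter relative of the universality of scale-invariant functionals proved by Bobrowski and Skraba \cite{BoS}.

Next, a \emph{$\delta$-perturbation} of $X_n$ is a generic marked set obtained by displacing each point and changing each mark by at most $\delta$. We call a summand $L$ \emph{$\delta$-stable} if, for every $\delta$-perturbation $Y$, there is a summand $L'$ of $H(Y)$ with the same shape and multiplicity as $L$, whose critical values are the new values of the carriers of $L$. In particular, they differ from the old ones by at most $\delta$.

\begin{theorem}[Stability of the decomposition]\label{thm:stab}
It holds that
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\frac1{n^d}\,\E\big[\#\{\text{summands of $H(X_n)$ that are not $\delta$-stable}\}\big]=0.
\]
\end{theorem}

The perturbation may be chosen by an adversary who knows the sample. Since $\delta$ stays fixed as $n\to\infty$, it may move each critical value past order $n^d$ other values.

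\subsection{Asymptotic normality}

We now restrict the module to a finite set of parameters. Here we also allow the multicover bifiltration, whose value at $(r,k)$ is the set covered by at least $k$ of the balls of radius $r$ around the data points.

\begin{theorem}[Asymptotic normality of multiplicities]\label{thm:clt}
Let $\lambda$ be constant. Let $H$ be the homology in degree $q$ of the marked \v Cech, marked Vietoris--Rips or multicover bifiltration, and let $P$ be a finite subset of its index poset. For indecomposable $P$-modules $V_1,\dots,V_j$ and $a_1,\dots,a_j\in\R$, put $h(Y):=\sum_ia_i\mu_{V_i}(H(Y)|_P)$. Then
\[
\frac{h(X_n)-\E[h(X_n)]}{n^{d/2}}\Rightarrow Z,
\]
where $Z$ is a centered normal random variable. Its variance is positive unless $h$ vanishes on Lebesgue-almost every marked set.
\end{theorem}

By the Cram\'er--Wold device, the multiplicities are jointly asymptotically normal.

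\section{Conclusion and perspective}\label{sec:conc}

Under independent marking, a typical indecomposable summand has a location in the data, is insensitive to small noise, and has a limiting distribution. The measure $\nu$ can therefore serve as a null distribution for the output of decomposition algorithms.

Several questions remain open. First, we prove asymptotic normality only on finite parameter sets. A central limit theorem for $\xi_n$ seems to require a quantitative form of Theorem \ref{thm:loc}, and our proof gives no useful rate. Second, Theorems \ref{thm:loc}, \ref{thm:lln} and \ref{thm:stab} use that a mark can be varied on its own. They do not cover the multicover bifiltration or marks given by a density estimate. Third, $\xi_n$ gives each summand the same weight, so that $\nu$ carries no information on a vanishing proportion of very large summands.

\section{Auxiliary results on summands}\label{sec:aux}

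Fix an integer $T\ge1$. If $L$ vanishes at all radii $r\ge T$, then $\mu_L(N)$ is unchanged when both modules are truncated to $[0,T]\times[0,1]$, because maps from and to $L$ extend by zero. Apart from Lemma \ref{lem:tight}, all homology modules of marked sets in Sections \ref{sec:aux} and \ref{sec:loc} are truncated in this way, and only simplices of radius at most $T$ are considered. These have diameter at most $2T$.

For $t>0$ we use a symbol $t^-$, placed immediately before $t$. At $t^-$, complexes are defined by a strict inequality and modules by their value slightly before $t$. Radii, marks and these symbols are called \emph{lines}. The radii $0,T$ and the marks $0,1$ are the \emph{boundary lines}.

A \emph{grid} $G$ consists of a finite weakly increasing sequence of radius lines and one of mark lines. We regard $N|_G$ as a module over a product of two abstract finite chains, so that restrictions to different grids of the same format can be compared. Such a module \emph{jumps} between two consecutive lines if one of the maps between them is not invertible. It jumps \emph{at $t$} if these lines are $t^-$ and $t$. The grid $G+t$ is obtained by inserting these two lines. The context will show whether $t$ is a radius or a mark.

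\subsection{Counting summands}

The \emph{values} of a generic set $Y$ are the marks of its points and the positive radii of its simplices with at most $q+2$ vertices. For a value $t$, let $w(t)$ be the number of $q$- and $(q+1)$-simplices having this mark or radius. The Mecke formula \cite[Theorem 4.4]{LP} gives
\begin{equation}\label{eq:mom}
\E\Big[\sum_{t\text{ value of }X_n}w(t)^p\Big]=O(n^d)\qquad\text{for each }p\ge1.
\end{equation}
For a module $L$, the map from the line $t^-$ to the line $t$ is a morphism of one-parameter modules. Let $b_t(L)$ be the total number of bars in its kernel and cokernel.

\begin{lemma}[Jumps and anchors]\label{lem:jump}
Let $Y$ be generic.
\begin{enumerate}
\item The sum of $b_t(L)$ over the summands of $H(Y)$ is at most $w(t)$. The same holds for the summands of any restriction of $H(Y)$ to a product set containing the lines $t^-$ and $t$.
\item Let $L$ be a summand that vanishes at radius $T$. Then there are a radius $r$ and a vertex $x$ of a $(q+1)$-simplex of radius $r$ such that $L_{(r^-,m)}\to L_{(r,m)}$ is injective for $m<m(x)$ but not for $m=m(x)$.
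\end{enumerate}
\end{lemma}

We call $(r,x)$ an \emph{anchor} of $L$. Both $r$ and $m(x)$ are critical for $L$, and the carrier of $r$ lies in $B_{2T}(x)$.

\begin{proof}
Consider the exact sequence of one-parameter modules
\begin{equation}\label{eq:les}
H_{q+1}(K_t,K_{t^-})\to H_q(K_{t^-})\to H_q(K_t)\to H_q(K_t,K_{t^-}).
\end{equation}
The kernel and cokernel of the middle map are subquotients of the relative chain modules in degrees $q+1$ and $q$. These are free of total rank $w(t)$, and a subquotient of a free one-parameter module of rank $j$ has at most $j$ bars. Kernels and cokernels are additive, and restriction does not increase the number of bars. This proves (1).

In (2), there is a radius $r$ at which the kernel for $L$ is nonzero. This kernel is a quotient of the module of relative $(q+1)$-cycles, which changes only at the marks of the $(q+1)$-simplices of radius $r$. Hence the first mark at which the kernel is nonzero is one of these marks.
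\end{proof}

Let $\LL=\LL_{T,k}$ be the family of summands of the untruncated module $H(X_n)$ that vanish at all radii $r\ge T$, have at most $k$ critical values, and have pointwise dimension at most $k$.

\begin{lemma}[Tightness]\label{lem:tight}
The expected number of summands of $H(X_n)$ is $O(n^d)$. For each $\e>0$ there are $T,k$ such that, for large $n$, the expected number of summands outside $\LL_{T,k}$ is at most $\e n^d$.
\end{lemma}

\begin{proof}
At large radii the complex is empty or a full simplex, so at most one summand is not mortal. A mortal summand that does not vanish from $T$ on has a nonzero kernel at some radius $r>T$.

Let $\sigma$ be the carrier of $r$. The \emph{central ball} of $r$ is the ball of radius $r/4$ concentric with the smallest enclosing ball of $\sigma$. If a point $z$ lies in it, then adding or removing $z$ preserves the set of simplices of radius $r$. For the \v Cech complex this is clear. For the Vietoris--Rips complex, all vertices of these simplices lie within $\sqrt3\,r$ of the midpoint of the edge $\sigma$, and $\sqrt3+1/4<2$. Hence the relative homology in \eqref{eq:les} vanishes from the mark $m(z)$ on.

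As in Lemma \ref{lem:jump}, the number of mortal summands in question is therefore at most the number of $(q+1)$-simplices $\tau$ with $r(\tau)>T$ whose central ball contains no point of mark at most $m(\tau)$. This ball meets the window in a set of volume at least $c\,r(\tau)^d$. By the Mecke formula, the simplices with $r(\tau)\in(s,2s]$ contribute at most
\[
Cn^ds^{d(q+1)}\int_0^1m^{q+1}e^{-c'ms^d}\,\mathrm dm\le C'n^ds^{-d}
\]
in expectation. Summing over $s=2^iT$ gives $O(n^dT^{-d})$.

Now let $L$ vanish from $T$ on. Since $L$ also vanishes at mark $0$, the positive integer $\sum_tb_t(L)$ bounds both its pointwise dimension and its number of critical values. By Lemma \ref{lem:jump} and \eqref{eq:mom}, the sum of these integers over all such $L$ has expectation at most $C_Tn^d$. Both assertions follow.
\end{proof}

\subsection{Restriction to grids}

\begin{lemma}[Restriction]\label{lem:res}
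Let $N$, $L$ and $L^*$ be finitely presented, with $L$ and $L^*$ indecomposable.
\begin{enumerate}
\item Let $G$ be a product of two sets of lines that contain the boundary lines and the lines $t^-,t$ for every critical value $t$ of $L$. Then $L|_G$ is indecomposable and $\mu_L(N)=\mu_{L|_G}(N|_G)$.
\item Let $G$ be any grid, and let $V$ be a summand of both $L|_G$ and $L^*|_G$. If $L$ is a summand of $N$ and $\mu_V(N|_G)=\mu_{L^*}(N)$, then $L\cong L^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical values of $L$ cut the parameter set into cells on which $L$ is constant. The cell of $p$ has a least element $\underline p$ and a greatest element $\overline p$, both in $G$. In particular, $L$ and $L|_G$ have the same endomorphism ring, so $L|_G$ is indecomposable and $\mu_L(N)\le\mu_{L|_G}(N|_G)$. Conversely, let $\iota\colon L^j|_G\to N|_G$ have a left inverse $\pi$. Identify the spaces of $L$ within each cell and put
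\[
\iota'_p:=N_{\underline p\to p}\circ\iota_{\underline p},\qquad \pi'_p:=\pi_{\overline p}\circ N_{p\to\overline p}.
\]
These are morphisms on the whole parameter set, and $\pi'\iota'$ is the identity. This proves (1). In (2), if $L\not\cong L^*$, then $\mu_V(N|_G)\ge\mu_{L^*}(N)+1$.
\end{proof}

\begin{lemma}[Locating a jump]\label{lem:locate}
Let $G$ be a grid with consecutive lines $m^-,m$, and let $I$ be the interval between another pair of consecutive lines. If a summand of $L|_G$ jumps both at $m$ and across $I$, then $L$ has a critical value $t\in I$ such that a summand of $L|_{G+t}$ jumps both at $m$ and at $t$.
\end{lemma}

\begin{proof}
For $u$ in the closure of $I$, insert the single line $u$ into $G$. Let $N_u$ be the sum of those summands of the restriction of $L$ to this grid that jump at $m$. Its isomorphism class can change only when $u$ passes a critical value $t$ of $L$.

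Suppose that no summand of $L|_{G+t}$ jumps at both $m$ and $t$. Then each summand jumping at $m$ gives the same indecomposable module whether the line $t^-$ or the line $t$ is deleted, and this module still jumps at $m$. The other summands give modules without a jump at $m$. Hence $N_{t^-}\cong N_t$.

If this happened for all $t\in I$, then $N_u$ would not depend on $u$. But $N_u$ jumps between the inserted line and the next one when $u=\inf I$, and does not when $u=\sup I$.
\end{proof}

\subsection{Multiplicities as differences of ranks}

Let $P$ be a finite poset. We encode an increasing family $(K_p)_{p\in P}$ of finite simplicial complexes by the set $E$ of pairs $(\sigma,p)$ such that $\sigma$ is a $q$- or $(q+1)$-simplex of $K_p$.

\begin{lemma}[Rank formula]\label{lem:rank}
Let $V$ be an indecomposable $P$-module. There are integers $c,e_V\ge1$ and subspaces
\[
W^\pm_{(\sigma,p)}\subseteq\bigoplus_{\varnothing\ne\tau\subseteq\sigma}\F^c\,\tau,
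\]
depending only on $V$, $p$ and the abstract simplex $\sigma$, with the following property. If $W^\pm(E):=\sum_{e\in E}W^\pm_e$, then for every such family $K$,
\[
e_V\,\mu_V(H_q(K))=\dim W^+(E)-\dim W^-(E).
\]
\end{lemma}

\begin{proof}
By \cite[Chapter V]{ARS}, there is a left almost split map $V\to V'$. This means that a morphism $V\to N$ factors through it if and only if that morphism is not a split injection. Let $V''$ be its cokernel, and let $e_V$ be the dimension of $\operatorname{End}(V)$ modulo its radical. Left exactness of $\Hom(\cdot,N)$ gives
\[
e_V\mu_V(N)=\dim\Hom(V,N)-\dim\Hom(V',N)+\dim\Hom(V'',N).
\]
Let $A$ be a $P$-module with generators $g_i$ at $p_i$ and relations $\sum_ic_{ij}g_i$ at $p_j'$. For chains $z_i\in C_q(K_{p_i})$ and $z'_j\in C_{q+1}(K_{p'_j})$, set
\[
\Phi(z,z'):=\Big((\partial z_i)_i,\ \big(\textstyle\sum_ic_{ij}z_i+\partial z'_j\big)_j\Big).
\]
Taking the homology classes of the $z_i$ maps $\ker\Phi$ onto $\Hom(A,H_q(K))$. The kernel of this surjection has dimension $\sum_i\dim B_q(K_{p_i})+\sum_j\dim Z_{q+1}(K_{p'_j})$. Therefore
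\[
\dim\Hom(A,H_q(K))=\sum_i\big(\dim C_q(K_{p_i})-\dim B_q(K_{p_i})\big)+\sum_j\dim B_q(K_{p'_j})-\operatorname{rank}\Phi.
\]
Each term is the dimension of a span of vectors attached to the pairs $(\sigma,p)\in E$ and supported on the faces of $\sigma$. We collect the terms of equal sign by placing them in separate coordinates.
\end{proof}

Fix $k\ge1$. A \emph{test} is a triple $(G,t,V)$, where the grid $G$ has consecutive lines $t^-,t$, and $V$ is an indecomposable module on $G$ that jumps at $t$ and has pointwise dimension at most $k$. Since $\F$ is finite, there are finitely many $V$ for each format of $G$.

Let $E$ encode $K(Y)$ on $G$. Let $F\subseteq E$ consist of the pairs $(\sigma,p)$ such that $p$ is on the line $t$ and $\sigma$ has value $t$. Then $E\setminus F$ encodes a family whose lines $t^-$ and $t$ coincide, so $V$ does not occur in its homology. Hence
\begin{equation}\label{eq:inc}
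e_V\,\mu_V(H(Y)|_G)=\Delta^+-\Delta^-,\qquad \Delta^\pm:=\dim W^\pm(E)-\dim W^\pm(E\setminus F).
\end{equation}
The \emph{increment} $\Delta^\pm$ is the dimension of $W^\pm(F)$ modulo $W^\pm(E\setminus F)$. It makes sense for arbitrary sets of pairs $E\supseteq F$. For fixed $F$, it is a decreasing function of $E$, with integer values between $0$ and $C_V\#F$.

\section{Proof of Theorem \ref{thm:loc}}\label{sec:loc}

Fix $T$ and $k$, and write $X=X_n$. Constants $C$ may depend on $d,q,\lambda,T,k$. A \emph{scale} is a number $\delta=2^{-i}$ with $i\ge1$. A \emph{$\delta$-gap} is an open interval between consecutive multiples of $\delta$ on either axis. The grid $\Gamma_\delta$ consists of all multiples of $\delta$ in $[0,T]$ and in $[0,1]$. Almost surely no value of $X$ is a dyadic rational. We choose one anchor for each $L\in\LL$.

We first state three propositions and deduce the theorem. The propositions are proved in Sections \ref{sec:p1}--\ref{sec:p3}.

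Tile $\R^d$ by half-open cubes of side $\ell$. For such an \emph{$\ell$-cube} $Q$, let $Q^\circ$ be the set of its points at distance more than $2T$ from its complement. Let $O_Q$ be the sum of the spaces $\F^c\tau$ over all simplices $\tau$ without a vertex in $Q^\circ$. Given a test, let $\Delta^\pm_\free$ be its increments for the set $X\cap Q$. Define $\Delta^\pm_\wired$ in the same way, with all dimensions computed modulo $O_Q$.

Suppose that the carrier of $t$ meets $Q^\circ$, and let $Y$ be generic with $Y\cap Q=X\cap Q$. Then $F$ is the same for $Y$ as for $X\cap Q$. A simplex with a vertex outside $Q$ has no vertex in $Q^\circ$, so its subspaces lie in $O_Q$. The increments for $Y$ thus satisfy
\begin{equation}\label{eq:sand}
\Delta^\pm_\wired\le\Delta^\pm\le\Delta^\pm_\free.
\end{equation}
We call the test \emph{settled in $Q$} if the carrier of $t$ meets $Q^\circ$ and $\Delta^\pm_\wired=\Delta^\pm_\free$ for both signs. In this case, $\mu_V(H(Y)|_G)$ is the same for all such $Y$.

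\begin{proposition}[Deterministic grids]\label{p:settled}
Let $G$ be a deterministic grid and $n\ge\ell$. The expected number of values $t$ of $X$ for which some test $(G+t,t,V)$ is not settled in any $\ell$-cube is at most $C_Gn^d/\ell$.
\end{proposition}

The second proposition passes to grids made of nearby random values. Let $\rho\ge2T$. A test $(G,t,V)$ is \emph{near $x$} if $G$ has at most $2k+4$ lines, all distinct, and each is a boundary line or has the form $s$ or $s^-$ for a value $s$ carried in $B_\rho(x)$. Given a scale $\gamma$, the \emph{rounded grid} $\widehat G$ is defined as follows. Keep $t^-$, $t$ and the boundary lines. Round every other line $s$ up, and every other line $s^-$ down, to a multiple of $\gamma$.

Let $Q$ be the $\ell'$-cube containing $x\in X$. We call $x$ \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] $B_{2\rho}(x)\subseteq Q^\circ$, and distinct values carried in $B_{\rho+2T}(x)$ lie in distinct $\gamma$-gaps.
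\item[(R2)] Every test $(G,t,V)$ near $x$ is settled in $Q$, and $\mu_V(H(X)|_G)=\mu_V(H(X)|_{\widehat G})$.
\end{enumerate}
By (R1), rounding preserves the order of the lines.

\begin{proposition}[Nearby grids]\label{p:regular}
Let $\rho\ge2T$ and $\e>0$. For every sufficiently small scale $\gamma$ there is $\ell'$ such that, for large $n$, the expected number of points that are not regular is at most $\e n^d$.
\end{proposition}

The third proposition moves the mark of an anchor to a deterministic position. Let $\eta<\delta$ be scales and let $L\in\LL$ have anchor $(r,x)$. Let $J$ be the $\delta$-gap and $(a,b)$ the $\eta$-gap containing $m(x)$. Let $X'$ be obtained from $X$ by changing the mark of $x$ to $b$.
\begin{itemize}
\item We call $L$ \emph{eligible} if all its critical marks in $J$ lie in $(a,b)$, and the map $L_{(r^-,\sup J)}\to L_{(r,\sup J)}$ is not invertible.
\item We call $L$ \emph{movable} if $m(x)$ is its only critical mark in $J$, and the module obtained by moving this critical mark to $b$ is a summand of $H(X')$.
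\end{itemize}

\begin{proposition}[Moving an anchor]\label{p:move}
The expected number of summands in $\LL$ that are eligible but not movable is at most $Cn^d\eta/\delta$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Let $\e>0$ and choose $T,k$ by Lemma \ref{lem:tight}. We discard the summands outside $\LL$ and four further families, each of expected size at most $\e n^d$ for large $n$. By Lemma \ref{lem:jump}, \eqref{eq:mom} and the Cauchy--Schwarz inequality, every random set $\mathcal T$ of values satisfies
\begin{equation}\label{eq:cs}
\E\big[\#\{L\in\LL\colon L\text{ has a critical value in }\mathcal T\}\big]\le C\big(n^d\,\E[\#\mathcal T]\big)^{1/2}.
\end{equation}

\smallskip\noindent\textbf{Step 1: choice of scales.}
For a scale $\delta$, choose the following parameters in turn, each so that the stated family has expected size at most $\e n^d$.
\begin{enumerate}
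\item[(a)] Choose a scale $\eta<\delta$ for the family of eligible summands that are not movable.
\item[(b)] Choose $\ell\ge2T$ for the family of summands with a critical value $t$ such that some test $(\Gamma_\delta+b+t,t,V)$, with a mark $b\in\eta\Z\cap(0,1]$, is not settled in any $\ell$-cube.
\item[(c)] With $\rho:=\sqrt d\,\ell$, choose a scale $\gamma<\eta$ and then $\ell'$ for the family of summands whose anchor point is not regular.
\end{enumerate}
This is possible by the three propositions and \eqref{eq:cs}.

Put $\delta_1:=1/2$ and $\delta_{i+1}:=\gamma(\delta_i)$. For $L\in\LL$, the number of $\delta_i$-gaps containing a critical value is nondecreasing in $i$ and at most $k$. Hence it increases for at most $k$ indices $i$. Since $\E[\#\LL]\le Cn^d$, there is $i_0$ with the following property. For every $n$ there is $i\le i_0$ such that the expected number of summands with an increase from $i$ to $i+1$ is at most $\e n^d$.

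Take $\delta:=\delta_i$, and discard these summands and the families (a)--(c). Every remaining summand $L$ satisfies:
\begin{equation}\label{eq:tight}
\text{in each $\delta$-gap, the critical values of $L$ lie in a single $\gamma$-gap.}
\end{equation}
Fix such an $L$, with anchor $(r,x)$, and write $m:=m(x)$ and $\Gamma:=\Gamma_\delta$.

\smallskip\noindent\textbf{Step 2: the two jumps of the anchor are visible on $\Gamma$.}
Consider one of the two-point grids
\[
\{r^-,r\}\times\{m\},\qquad\{r^-\}\times\{m^-,m\},\qquad\{r\}\times\{m^-,m\}.
\]
On it, $H(X)$ is a single linear map. The dimensions of its kernel and cokernel are the multiplicities of the two simple modules. By (R2), they do not change when the single line is rounded. By (R1), the relative homology in \eqref{eq:les} is constant between this line and its rounding. Hence the two kernels are related by a surjection and the two cokernels by an injection. Both maps are therefore isomorphisms, and the same holds for the summand $L$.

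By the definition of an anchor, $L$ jumps on the first grid and on at least one of the other two. These jumps survive the rounding. By \eqref{eq:tight}, they also survive when the rounded line is moved on to the end of its $\delta$-gap. Thus $L$ is eligible, hence movable, and $L|_{\Gamma+m}$ jumps at $m$. Choose a summand $V$ of $L|_{\Gamma+m}$ that jumps at $m$.

\smallskip\noindent\textbf{Step 3: the other jumps of $V$ come from nearby.}
Since $L$ is movable, every other jump of $V$ is across a $\delta$-gap $I$ different from that of $m$. Lemma \ref{lem:locate} gives a critical value $t_I\in I$ of $L$ and a summand $V_I$ of $L|_{\Gamma+m+t_I}$ that jumps at both $m$ and $t_I$. With $b$ and $X'$ as in the definition of movability,
\[
\mu_{V_I}\big(H(X')|_{\Gamma+b+t_I}\big)>0=\mu_{V_I}\big(H(X)|_{\Gamma+b+t_I}\big).
\]
The equality holds because $X$ has no point of mark $b$. By (b), the test $(\Gamma+b+t_I,t_I,V_I)$ is settled in the $\ell$-cube containing the carrier of $t_I$. Hence $X$ and $X'$ must differ in that cube. It therefore contains $x$, and $t_I$ is carried in $B_\rho(x)$.

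\smallskip\noindent\textbf{Step 4: identification of $L$.}
Extend $V$ to an indecomposable module $L^*$ on $[0,T]\times[0,1]$ by keeping its jump at $m$ and placing its jump across each $I$ at $t_I$. Let $G$ consist of the boundary lines and the lines $s^-,s$ for the critical values $s$ of $L^*$. Put $V^*:=L^*|_G$. By Step 3, $(G,m,V^*)$ is a test near $x$. Lemma \ref{lem:res}(1) and (R2) give
\[
\mu_{L^*}(H(X))=\mu_{V^*}(H(X)|_G)=\mu_{V^*}(H(X)|_{\widehat G}).
\]
We have $L^*|_{\widehat G}\cong V^*$. By \eqref{eq:tight}, the module $L|_{\widehat G}$ does not change when the two roundings of each $t_I$ are replaced by the endpoints of $I$. The resulting lines all belong to $\Gamma+m$, and on them $V$ restricts to $V^*$. Hence $V^*$ is also a summand of $L|_{\widehat G}$. Lemma \ref{lem:res}(2) shows that $L\cong L^*$.

We have proved the following, with $Q$ the $\ell'$-cube containing $x$:
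\begin{equation}\label{eq:cert}
\text{all carriers of $L$ lie in $Q^\circ$, and the test $(G,m,L|_G)$ is settled in $Q$.}
\end{equation}
By Lemma \ref{lem:res}(1), the summand $L$ is $R$-local for every $R\ge\sqrt d\,\ell'$. As $n$ varies, $\ell'$ takes at most $i_0$ values, so one $R$ serves for all $n$. The expected number of discarded summands is at most $5\e n^d$.
\end{proof}

\subsection{Proof of Proposition \ref{p:settled}}\label{sec:p1}

Call a simplex of $X$ \emph{peripheral} if it has at most $q+2$ vertices and none of them lies in any $Q^\circ$. The expected number of peripheral simplices is at most $Cn^d/\ell$. This bounds the expected number of values whose carrier meets no $Q^\circ$.

For the other values, fix a cube $Q$, an axis, one of the intervals into which $G$ cuts that axis, a module $V$ and a sign. We omit the sign from the notation. For lines $u\le u'$ in the interval, let $E(u,u')$ encode $K(X\cap Q)$ on the grid obtained by inserting $u$ and $u'$ into $G$. As $t$ runs through the values in the interval, the sets
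\[
E(t^-,t^-)\subseteq E(t^-,t)\subseteq E(t,t)
\]
form one increasing chain. Along this chain, the integer $\psi(E):=\dim(W(E)\cap O_Q)$ is nondecreasing. It is at most $c$ times the number of peripheral simplices in $Q$. For the test $(G+t,t,V)$,
\[
\Delta_\free-\Delta_\wired=\psi\big(E(t^-,t)\big)-\psi\big(E(t^-,t^-)\big).
\]
Hence the number of $t$ for which the left-hand side is nonzero obeys the same bound. It remains to sum over the cubes and the finitely many other choices. \qed

\subsection{Proof of Proposition \ref{p:regular}}\label{sec:p2}

We may assume that $B_{2\rho}(x)\subseteq Q^\circ$, at the cost of $O(n^d/\ell')$ points in expectation. By genericity and domination by a homogeneous process, the second part of (R1) fails with a probability that tends to $0$ with $\gamma$, uniformly in $n$.

We claim that, for small $\gamma$ and uniformly in $n$ and $\ell'$, the expected number of points $x$ with a test near $x$ whose free or wired increments differ between $G$ and $\widehat G$ is at most $\e n^d/2$.

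This claim implies the proposition. Apart from $t^-$ and $t$, the lines of $\widehat G$ form one of finitely many deterministic grids. Apply Proposition \ref{p:settled} to these grids. By the Cauchy--Schwarz inequality, the expected number of points within distance $\rho$ of the carrier of an exceptional value is $O(n^d/\sqrt{\ell'})$, with a constant depending on $\gamma$ and $\rho$. For the points not excluded so far, the free and wired increments of $G$ and $\widehat G$ all coincide, for each sign. Then (R2) follows from \eqref{eq:inc} and \eqref{eq:sand}.

To prove the claim, describe a test near $x$ by a tuple and a pattern. The tuple $y$ lists the marked point $x$ and the other vertices of the carriers. The pattern specifies $V$ and says which part of the tuple carries each line. There are finitely many patterns. Fix one, fix a sign, and fix the free or the wired increment.

By the Mecke formula and the boundedness of $\lambda$, we may add the tuple $y$ to $X$, fix the position of $x$, and integrate over the remaining coordinates of $y$ with respect to Lebesgue measure. These range over the bounded set $D$ of tuples that fit the pattern. We must show that this integral of the failure probability is uniformly small.

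For $s\in\R$, let $g(y,s)$ be the increment computed from the following set of pairs, using the simplices in $Q$ of radius at most $T$. A simplex containing a point of $y$ is placed according to the lines of $G$. Every other simplex is placed according to the lines obtained by adding $s$ to all non-boundary lines of $G$. The set $F$ involves only simplices of the first kind, so it does not depend on $s$. Hence $g(y,s)$ decreases in $s$ and is at most $C\#F$. The latter variable is tight, uniformly in $n$, $\ell'$ and $y$.

For $\theta\in(1,2)$, let $y^\theta$ be obtained by dilating the points of $y$ about $x$ by the factor $\theta$ and multiplying their marks by $\theta$. This multiplies every non-boundary line by $\theta$. Let $A_y$ be the event that the following conditions hold.
\begin{enumerate}
\item $y^\theta\in D$, and each simplex meeting the tuple has the same position relative to the lines of the grid, and to the radius $T$, for $y$ as for $y^\theta$.
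\item No such simplex has a value at distance in $(0,\gamma]$ from a non-boundary line.
\item $(\theta-1)s\ge2\gamma$ for every value $s$ that defines a line.
\end{enumerate}
By genericity and domination by a homogeneous process, $\int_D\P(A_y^c)\,\mathrm dy$ becomes arbitrarily small, uniformly in $n$, $\ell'$ and $x$, if we first take $\theta$ close to $1$ and then $\gamma$ small.

On $A_y$, the increments for $G$ and $\widehat G$ both lie between $g(y,\gamma)$ and $g(y,-\gamma)$, by (2). By (1) and (3), the set of pairs defining $g(y^\theta,-\gamma)$ contains the one defining $g(y,\gamma)$, and $F$ is the same. Thus $g(y^\theta,-\gamma)\le g(y,\gamma)$ on $A_y$. The map $y\mapsto y^\theta$ is injective with Jacobian at least $1$. Therefore
\begin{align*}
\int_D\E\big[2^{-g(y,\gamma)}\big]\,\mathrm dy
&\le\int_D\P(A_y^c)\,\mathrm dy+\int_{\{y\colon y^\theta\in D\}}\E\big[2^{-g(y^\theta,-\gamma)}\big]\,\mathrm dy\\
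&\le\int_D\P(A_y^c)\,\mathrm dy+\int_D\E\big[2^{-g(y,-\gamma)}\big]\,\mathrm dy.
\end{align*}
The difference $2^{-g(y,\gamma)}-2^{-g(y,-\gamma)}$ is nonnegative, and it is at least $2^{-M}$ when $g(y,\gamma)<g(y,-\gamma)\le M$. Hence, for every $M$,
\[
\int_D\P\big(g(y,\gamma)\ne g(y,-\gamma)\big)\,\mathrm dy\le2^M\int_D\P(A_y^c)\,\mathrm dy+\int_D\P(C\#F>M)\,\mathrm dy.
\]
Choosing $M$, $\theta$ and $\gamma$ in this order proves the claim. \qed

\subsection{Proof of Proposition \ref{p:move}}\label{sec:p3}

Condition on the positions of all points. Fix a radius $r$ and a vertex $x$ of a $(q+1)$-simplex of radius $r$, and write $w:=w(r)$. Condition also on all marks other than $m(x)$, and on the $\delta$-gap $J$ containing $m(x)$. Then $m(x)$ is uniform in $J$. The restriction $N$ of $H(X)$ to the marks outside $J$ is determined by the conditioning.

Let $U$ be a summand of $N$ that jumps at $r$ and across $J$, has at most $k$ jumps, and has pointwise dimension at most $k$. By Lemma \ref{lem:jump}, there are at most $w$ such summands. Let $U_v$ be the extension of $U$ whose jump across $J$ is placed at $v$.

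For $u\le u'$ in the closure of $J$, let $G(u,u')$ consist of the boundary lines, the lines $s^-,s$ at the other jumps of $U$, and the two mark lines $u,u'$. The restriction $V:=U_v|_{G(v^-,v)}$ does not depend on $v$. Let $E(u,u')$ encode $K(X)$ on $G(u,u')$, with the convention that $x$ is absent on the first of the two mark lines and present on the second. This set is determined by the conditioning, and it increases with $u$ and $u'$.

Apply \eqref{eq:inc} to the jump of $V$ at $r$. The set $F$ has at most $Cw$ elements. It changes only when $u$ or $u'$ passes the mark of a vertex, other than $x$, of a $q$- or $(q+1)$-simplex of radius $r$. These marks cut $J$ into at most $Cw$ intervals. On each of them, the increments $\Delta^\pm$ for $E(u,u)$ are decreasing functions of $u$ with integer values in $[0,Cw]$.

Consequently, for all but $Cw^2$ of the $\eta$-gaps $(a,b)\subseteq J$, the set $F$ and both increments agree for $E(a,a)$ and $E(b,b)$. By monotonicity, the multiplicity of $V$ is then the same for all $E(u,u')$ with $a\le u\le u'\le b$. If $m(x)$ lies in such a gap, Lemma \ref{lem:res}(1) gives
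\begin{equation}\label{eq:calm}
\mu_{U_{m(x)}}(H(X))=\mu_V\big(H(X)|_{G(a,b)}\big)=\mu_{U_b}(H(X')).
\end{equation}
The conditional probability that \eqref{eq:calm} fails for some $U$ is thus at most $Cw^3\eta/\delta$. Each $r$ comes with at most $(q+2)w$ points $x$, and it is critical for at most $w$ summands. By \eqref{eq:mom}, the expected number of summands anchored at a pair $(r,x)$ with such a failure is at most $Cn^d\eta/\delta$.

Now let $L$ be eligible, and assume that \eqref{eq:calm} holds at its anchor for every $U$. The restriction of $L$ to the marks outside $J$ has a summand $U$ that jumps at $r$. This summand also jumps across $J$. Otherwise, by Lemma \ref{lem:res}(1), its constant extension across $J$ would be a summand of $L$, hence equal to $L$, although $m(x)$ is critical for $L$. So $U$ is one of the modules considered above.

All critical marks of $L$ in $J$ lie in $(a,b)$, so $V$ is a summand of $L|_{G(a,b)}$. The first equality in \eqref{eq:calm} and Lemma \ref{lem:res}(2) give $L\cong U_{m(x)}$. The second equality shows that $U_b$ is a summand of $H(X')$. Hence $L$ is movable. \qed

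\section{Proof of Theorem \ref{thm:lln}, Corollary \ref{cor:univ} and Theorem \ref{thm:stab}}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Let $f_R(x,X)$ be the sum of $f(L)$ over the $R$-local summands rooted at $x$. By definition, these summands are the same for $X$ as for $X\cap B_R(x)$. Thus $f_R(x,X)$ depends only on $X\cap B_R(x)$, which also defines it for locally finite $X$. It is measurable, because by genericity it suffices to check locality against outside points with rational coordinates and marks.

Every mortal summand has a nonzero kernel at some radius. By \eqref{eq:les}, the number of summands is thus at most one more than the number of $(q+1)$-simplices. Hence
\[
|f_R(x,X)|\le\|f\|_\infty\big(1+\#(X\cap B_R(x))^{q+2}\big).
\]

Let $\mathcal P$ be an independently marked Poisson process of intensity $1$ on $\R^d$, and give the origin $o$ an independent uniform mark. Define measures $\nu_R$ by $\int f\,\mathrm d\nu_R:=\E[f_R(o,\mathcal P\cup\{o\})]$. They increase with $R$ to a measure $\nu$.

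Put $S_{n,R}:=\sum_{x\in X_n}f_R(x,X_n)$. The terms have a finite range of dependence and bounded moments, so $\Var(S_{n,R})=O(n^d)$. For $u\in(0,1)^d$, the process $X_n-nu$ on $B_R(o)$ converges in total variation to a homogeneous process of intensity $\lambda(u)$. The Mecke formula and scaling now give
\[
\frac{S_{n,R}}{n^d}\longrightarrow\int_{[0,1]^d}\lambda(u)\int f\big(L^{(\lambda(u))}\big)\,\nu_{\lambda(u)^{1/d}R}(\mathrm dL)\,\mathrm du\qquad\text{in }L^2.
\]
Taking $f=1$ and $\lambda=1$, Lemma \ref{lem:tight} shows that $\nu$ is finite. So $\nu_R\to\nu$ in total variation. Finally, $|\int f\,\mathrm d\xi_n-S_{n,R}|$ is at most $\|f\|_\infty$ times the number of summands that are not $R$-local. Letting $R\to\infty$ and applying Theorem \ref{thm:loc} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:univ}]
Identify $\mathcal A$ with the corresponding subset of $\II$. Scaling does not affect shapes, so $n^{-d}\xi_n(\mathcal A)\to\nu(\mathcal A)\int\lambda$ in $L^1$. It remains to show that a shape has positive $\nu$-measure exactly when it is realizable. The limiting proportion is then $\nu(\mathcal A)/\nu(\II)$.

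A shape of positive measure is realizable, because $X_n$ is generic and has at most one summand that is not mortal. Conversely, let $Y$ realize a shape, and scale it to have diameter less than $1$. The expected number of slightly perturbed translates of $Y$ in $X_n$, at distance more than $2$ from all other points, is of order $n^d$. Up to radius $1$, each of them contributes a direct summand of $H(X_n)$. Its mortal summands vanish from radius $1$ on, so they are summands of the untruncated module. This planting argument is the one used in \cite{AKS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Let $\e>0$. By the proof of Theorem \ref{thm:loc}, all summands outside a family of expected size at most $5\e n^d$ satisfy \eqref{eq:cert}, where $\ell'$ belongs to a finite set that does not depend on $n$.

Call an $\ell'$-cube $Q$ \emph{rigid} if all displacements of points and changes of marks by at most $\delta$ preserve the following data: the sets of points in $Q$ and in $Q^\circ$, the order of the marks in $Q$, and the weak order of $T$ and the radii of the simplices in $Q$. By genericity and domination by a homogeneous process, the probability that $Q$ is not rigid tends to $0$ with $\delta$, uniformly in $Q$ and $n$. By \eqref{eq:cs}, for small $\delta$ the expected number of summands in $\LL$ anchored in cubes that are not rigid is at most $\e n^d$.

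Let $L$ satisfy \eqref{eq:cert} in a rigid cube, and let $Y$ be a $\delta$-perturbation. Move the lines of $G$ along with their carriers. The sets of pairs that define the free and wired increments are unchanged, and so is the set of simplices without a vertex in $Q^\circ$. Hence the moved test is settled for $Y$, with the same increments. By \eqref{eq:inc}, \eqref{eq:sand} and Lemma \ref{lem:res}(1), the moved module has the same multiplicity in $H(Y)$ as $L$ has in $H(X_n)$. Thus $L$ is $\delta$-stable.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

Let $T>0$ bound the radii in $P$. For the multicover bifiltration we use the subdivision-\v Cech model. Its simplices at $(r,k)$ are the chains $\sigma_0\subsetneq\dots\subsetneq\sigma_i$ of \v Cech simplices of radius at most $r$ with $\#\sigma_0\ge k$. By the multicover nerve theorem \cite{She,BL}, it has the same persistent homology as the multicover bifiltration.

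In all three cases we therefore have an increasing family of complexes, and Lemma \ref{lem:rank} applies. Adding points in the unit cube only adds pairs to $E$. The added pairs are determined by the points within distance $2T$ of the cube. Their number is at most exponential in the number of these points, so it has all moments.

We use the central limit theorem of Penrose \cite[Theorem 2.1]{Pen} for stationary functionals of independent, identically distributed variables indexed by $\Z^d$. Here the variables are the restrictions of a stationary marked Poisson process $\mathcal P$ to the unit cubes. For a lattice cube $\Lambda\supseteq[0,1]^d$, let $D_\Lambda$ be the change of $h(\mathcal P\cap\Lambda)$ when the points in $[0,1]^d$ are resampled. Suppose that $\sup_\Lambda\E[D_\Lambda^4]<\infty$, and that $D_\Lambda$ converges in probability to one and the same limit along all sequences of cubes tending to $\R^d$. The theorem then states that $n^{-d}\Var(h(X_n))$ converges, and that the asserted convergence in distribution holds with this limiting variance.

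Both the original and the resampled configuration arise by adding points to $(\mathcal P\cap\Lambda)\setminus[0,1]^d$. By Lemma \ref{lem:rank}, $D_\Lambda$ is thus a fixed linear combination of terms
\[
\dim W(E_\Lambda\cup F)-\dim W(E_\Lambda).
\]
Here $E_\Lambda$ increases with $\Lambda$, and the set $F$ of added pairs does not depend on $\Lambda$ once $\Lambda$ contains the $2T$-neighborhood of the unit cube. Each term is an integer between $0$ and $C\#F$, and it decreases in $\Lambda$ from then on. So it is constant for all $\Lambda$ containing a sufficiently large random ball. Both hypotheses follow.

Finally, suppose that $h$ does not vanish almost everywhere. Since $h(\varnothing)=0$, there is $s$ with $v:=\Var(h(\mathcal P\cap[0,s]^d))>0$. Pack $[0,n]^d$ with order $n^d$ cubes of side $s+6T$, each consisting of a central cube of side $s$ and a frame. Condition on all points except those in the central cubes whose frame is empty. The functional $h$ is additive over sets at mutual distance more than $2T$. Hence the conditional variance of $h(X_n)$ is $v$ times the number of empty frames. Its expectation is of order $n^d$, so the limiting variance is positive. \qed

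\end{document}
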